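\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large The Weinberg Theorem at Finite Wavelength}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\hrule\vspace{0.3cm}

\begin{abstract}
Weinberg's theorem provides two adiabatic scalar modes in the limit of vanishing
wavenumber. We determine when these modes exist at a given wavenumber $k$ over a given
period of time. For arbitrary matter without anisotropic stress, every solution differs
from the conserved mode by at least $k^2\ell^2/(1+k^2\ell^2)$, where the length $\ell$
depends only on the expansion history. This length is optimal, and a converse holds up to
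a response constant of the matter. For a single source we find necessary and sufficient
conditions for both modes, with two-sided error bounds valid to all orders in $k$. The
length $\ell$ can exceed the Hubble radius by an exponentially large factor, and we find
the sharp exponent. In particular, there are canonical single field models of inflation in
which neither mode survives at any $k>0$. We apply the results to non-attractor, fluid and
solid inflation and to the pseudo-conformal universe.
\end{abstract}
\vspace{0.3cm}\hrule

\section{Introduction}

Predictions for the primordial fluctuations reach the late universe through epochs whose
matter content is poorly known. They remain useful because the curvature perturbation can
be conserved outside the horizon. The most general form of this statement is Weinberg's
theorem \cite{W03,Wbook}, which gives two adiabatic solutions as $k\to0$. In the first, the
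comoving and uniform density curvature perturbations $\calR$ and $\zeta$ are equal to the
same non-zero constant. In the second, both vanish. A physical mode has a fixed $k>0$,
however, and in practice the theorem is applied whenever $k\ll aH$.

Akhshik, Firouzjahi and Jazayeri \cite{AFJ} examined four models in which this practice is
questionable and isolated two loopholes. In solid inflation the equations are not analytic
in $k$. In non-attractor inflation, fluid inflation and the pseudo-conformal universe, the
$k^2$ term of the Poisson equation competes with a coefficient which is itself small. In
these three models the first mode survives and only the second is in question. Their
analysis proceeds by example and does not give a criterion for a general background.

Later work has followed two lines. The first concerns the limit $k\to0$. Adiabatic modes
have been classified for fluids \cite{PJ} and solids \cite{BCMN,PJW}, and the two loopholes
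have been studied in general adiabatic media \cite{CCPR}. Tanaka and Urakawa derived the
constant mode from locality and spatial diffeomorphism invariance, at leading order in
gradients \cite{TU21,TU26}; see also \cite{SN}. The second line concerns gradient
corrections. The closest work to ours is that of Leach, Sasaki, Wands and Liddle
\cite{LSWL}. For a canonical field they expressed the $O(k^2)$ correction to the constant
mode as a double integral, showed that it can be large, and noted that it can be reduced by
adding a multiple of the other solution. Such corrections limit the separate universe
approach near a transition to ultra-slow roll \cite{Jackson,IMS}, and they have been built
into extensions of the $\delta N$ formalism \cite{APT,AA}. These studies follow particular
solutions in a given class of models. To decide whether an adiabatic mode \emph{exists}, one
needs a bound on all solutions, without truncating the expansion in $k$. To match the scope
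of Weinberg's theorem, the bound should also be independent of the matter content. We are
not aware of an earlier result of this kind.

Here we obtain such bounds. Theorem~\ref{th1} gives, for each mode, a length fixed by $a(t)$
alone, below which the mode cannot exist. For the conserved mode this length is optimal and
there is a converse. Theorem~\ref{th2} settles the question for a single source on an
arbitrary background. Theorem~\ref{th3} gives the largest possible length when the second
slow-roll parameter $\eta$ is confined to an interval. For example, to guarantee the
conserved mode over $\calN$ e-folds of quasi-de Sitter expansion with $-6\le\eta\le0$, one
needs $k/aH\ll e^{-\calN/4}$ at the initial time, and the exponent $1/4$ cannot be lowered.
We then go through the four models of \cite{AFJ}.

\section{Weinberg's theorem at finite wavelength}
\label{sec2}

In this section we recall the two modes, define their accuracy at finite $k$, and prove the
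general bounds. We use linear perturbation theory in Einstein gravity around a flat FRW
background, on a time interval $I=[t_i,t_f]$. We assume that $H\neq0$ and that
$\epsilon=-\dot H/H^2$ is positive, continuous and piecewise smooth on $I$. The universe may
expand or contract, and $\epsilon$ need not be small.

\subsection{The equations for $\calR$ and $\Psi$}

In Newtonian gauge, $ds^2=-(1+2\Phi)dt^2+a^2(1-2\Psi)d\mathbf{x}^2$, the constraints, the
traceless Einstein equation and momentum conservation read \cite{Wbook}
\begin{align}
\dot\Psi+H\Phi&=\dot H\,\delta u, &
\frac{k^2}{a^2}\Psi&=-4\pi G\,[\delta\rho-3H(\rho+p)\delta u], \label{E1}\\
\Psi-\Phi&=8\pi Ga^2\pi^S, &
\delta\dot u+\Phi&=-P,\qquad
P\equiv\frac{\delta p+\dot p\,\delta u-k^2\pi^S}{\rho+p}. \label{E2}
\end{align}
Here $\delta u$ is the velocity potential and $\pi^S$ the anisotropic stress of the total
matter. For $k\ne0$ the remaining Einstein equation follows from the Bianchi identity. We
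define
\begin{equation}
\calR=-\Psi+H\delta u,\qquad \zeta=-\Psi+\frac{\delta\rho}{3(\rho+p)},\qquad
\Delta=\zeta-\calR,\qquad Q=\frac{a\Psi}{H},
\end{equation}
together with the two positive background functions
\begin{equation}
w=a\epsilon,\qquad h=3a^3\epsilon|H| .
\end{equation}
Differentiating $Q$ and $\calR$ and using Eqs.~(\ref{E1}) and (\ref{E2}) gives
\begin{equation}
\dot Q=-w\calR+a(\Psi-\Phi),\qquad
\Delta=-\frac{k^2Q}{3a^3\epsilon H},\qquad
\dot\calR=-HP. \label{sys}
\end{equation}
These are standard identities \cite{KS,Wbook}. They are exact in $k$, and the steps can be
reversed to recover Eqs.~(\ref{E1}) and momentum conservation. Note that
$|\Delta|=k^2|Q|/h$.

For $\pi^S=0$, Weinberg's first mode has constant $\calR\neq0$, $\Delta=0$ and
$Q=-\calR\int w\,dt$. His second mode has $\calR=\Delta=0$ and $\Psi\propto H/a$, so that $Q$
is constant. We measure the departure of a solution from these two modes by the relative
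errors
\begin{equation}
\delta_1=\frac{\max\{\osc\calR,\ \|\Delta\|\}}{\|\calR\|},\qquad
\delta_2=\frac{\max\{\osc Q,\ \|a\calR/H\|,\ \|a\Delta/H\|\}}{\|Q\|},
\label{defects}
\end{equation}
where $\|f\|=\max_I|f|$ and $\osc f=\max_{t,t'\in I}|f(t)-f(t')|$. The last two entries of
$\delta_2$ compare $\calR$ and $\Delta$ with $\Psi$. We also use the drift of $\calR$ alone,
$\delta_0=\osc\calR/\|\calR\|$.

Let $\delta_n(k)$ be the infimum of $\delta_n$ over \emph{all} solutions with wavenumber $k$,
replaced by $1$ if it exceeds $1$. For $n=1,2$, the $n$th mode exists on $I$ to good accuracy
when $\delta_n(k)\ll1$. When $\delta_n(k)$ is close to $1$, no initial condition produces it.
In proving lower bounds we may take the solution to be real. Indeed, we can rescale it so
that the function in the denominator equals $1$ where its modulus is largest, and taking
the real part then does not increase $\delta_n$.

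\subsection{General matter}

The expansion history defines two comoving lengths,
\begin{equation}
\ell_1^2=\min_{t_*\in I}\ \max_{t\in I}\
\frac{1}{3a^3\epsilon|H|}\left|\int_{t_*}^{t}a\epsilon\,dt'\right| ,
\qquad
\ell_2^2=\max_{t\in I}\frac{1}{3a^2|\dot H|}. \label{ell}
\end{equation}
The second expresses the comparison of terms in the Poisson equation made in \cite{AFJ}. The
first is non-local in time and cannot be read off from the equations at any one instant.

An existence statement needs some information about the matter. We say that it has
\emph{response constant} $\kappa$, at the given $k$, if the following holds. For every
continuous $\Delta(t)$, the matter equations other than conservation of the total
energy-momentum tensor have a solution, linear in $\Delta$, with $\pi^S=0$ and with $P$
determined by $\Delta$ alone, such that
\begin{equation}
\int_I|HP|\,dt\le\kappa\,\|\Delta\| . \label{kappa}
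\end{equation}
Examples are given after the proof.

\begin{theorem}\label{th1}
(a) For any matter without anisotropic stress and any $k>0$,
\begin{equation}
\delta_n(k)\ge\frac{k^2\ell_n^2}{1+k^2\ell_n^2},\qquad n=1,2. \label{lower}
\end{equation}
The bound for $n=2$ also holds with arbitrary anisotropic stress. The bound for $n=1$,
multiplied by $1-\sigma$, holds for every solution with
$|\Psi-\Phi|\le\sigma\epsilon\|\calR\|$, where $0\le\sigma<1$.

(b) If the matter has response constant $\kappa$, then
$\delta_1(k)\le\max(1,\kappa)\,k^2\ell_1^2$.

(c) For every expansion history there is a matter model with $\delta_1(k)\le k^2\ell_1^2$
for all $k$. Hence $\ell_1$ cannot be replaced in Eq.~(\ref{lower}) by any larger length.
\end{theorem}

\begin{proof}
(a) Take a real solution with $\max\calR=\|\calR\|=1$. We may assume $\delta_1<1-\sigma$,
since otherwise there is nothing to prove. Then $\calR\ge1-\delta_1$, and Eq.~(\ref{sys})
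gives
\[
-\dot Q\ge(1-\sigma-\delta_1)\,w>0 .
\]
Let $t_*$ be the time at which $|Q|$ is smallest. Either $Q(t_*)=0$ or $Q$ has a fixed sign
on $I$. In both cases
\[
|Q(t)|\ge|Q(t)-Q(t_*)|\ge(1-\sigma-\delta_1)\left|\int_{t_*}^tw\,dt'\right| .
\]
Multiplying by $k^2/h$ and maximizing over $t$, we find
$\delta_1\ge\|\Delta\|\ge(1-\sigma-\delta_1)k^2\ell_1^2$, which is the claim for $n=1$.

For $n=2$, normalize $\|Q\|=1$, so that $|Q|\ge1-\delta_2$. Equation~(\ref{sys}) gives
\begin{equation}
|a\Delta/H|=\frac{k^2|Q|}{3a^2|\dot H|}, \label{third}
\end{equation}
and therefore $\delta_2\ge(1-\delta_2)k^2\ell_2^2$.

(b) We may assume $\kappa k^2\ell_1^2<1$. Let $t_*$ attain the minimum in Eq.~(\ref{ell}).
For a continuous function $\calR$, set $Q=-\int_{t_*}^tw\calR\,dt'$ and define $\Delta$ by
Eq.~(\ref{sys}), so that $\|\Delta\|\le k^2\ell_1^2\|\calR\|$. Let $P$ be the response to this
$\Delta$. By Eq.~(\ref{kappa}), the affine map
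\[
\calR\ \longmapsto\ 1-\int_{t_*}^tHP\,dt'
\]
has Lipschitz constant at most $\kappa k^2\ell_1^2<1$ in the norm $\|\cdot\|$. Its fixed
point has $\calR(t_*)=1$ and solves Eqs.~(\ref{sys}) and the matter equations. It obeys
$\osc\calR\le\kappa\|\Delta\|$, which proves the bound.

(c) Any history with $\dot H<0$ is realized by a single field $\phi=t$ with Lagrangian
\[
M_P^2\dot H(\phi)(\partial\phi)^2-M_P^2\,[3H^2(\phi)+\dot H(\phi)]
+\tfrac12M^4(\phi)\,[1+(\partial\phi)^2]^2 ,
\]
whose sound speed is given by $c_s^{-2}=1+2M^4/(M_P^2|\dot H|)$ \cite{EFT}. For this field
$P=3c_s^2\Delta$ \cite{GM}, so $\kappa=3\int_Ic_s^2|H|dt$. Choose $M$ so large that
$\kappa\le1$ and apply (b).
\end{proof}

Part (a) assumes nothing about the number of components, their interactions, or the presence
of entropy perturbations. Its physical content is as follows. A constant $\calR$ carries a
spatial curvature of order $k^2\calR/a^2$, which feeds the comoving density perturbation
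with a definite sign. An initial condition can cancel the accumulated effect at one time
$t_*$, but not at two.

Part (b) includes multi-field models. For two canonical fields with speed $\dot\phi$ and
turning rate $\Omega$, the entropy field $\chi$ satisfies \cite{Gordon}
\[
\ddot\chi+3H\dot\chi+\Big(\frac{k^2}{a^2}+V_{\chi\chi}+3\Omega^2\Big)\chi
=-6\Omega\dot\phi\,\Delta,\qquad P=3\Delta+\frac{2\Omega}{\dot\phi}\chi .
\]
If $G_k$ is the retarded Green function of the operator on the left, we can take
\[
\kappa=3\int_I|H|\,dt+12\int_Idt\,\Big|\frac{H\Omega}{\dot\phi}\Big|
\int_Idt'\,\big|G_k(t,t')\,\Omega(t')\dot\phi(t')\big| ,
\]
which stays bounded as $k\to0$. On a fixed interval we thus recover Weinberg's conserved
mode, with an explicit error.

Two properties of $\ell_1$ will be useful. First, the triangle inequality gives, for any
$t_1<t_2$ in $I$,
\begin{equation}
\ell_1^2\ge\frac{\int_{t_1}^{t_2}w\,dt}{h(t_1)+h(t_2)} . \label{two}
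\end{equation}
Second, $d(a/H)/dt=a(1+\epsilon)>w$. Taking $t_*$ at the end of $I$ where $a$ is smallest, we
obtain
\begin{equation}
\frac1h\left|\int_{t_*}^tw\,dt'\right|\le\frac{a}{h|H|}\le\ell_2^2,
\qquad\text{so that}\qquad \ell_1\le\ell_2 . \label{order}
\end{equation}

\subsection{A single source}

By a single source we mean matter with $\pi^S=0$ and $P=3c_s^2\Delta$, where $c_s^2(t)>0$.
This covers canonical fields, K-inflation and barotropic fluids. Equations~(\ref{sys}) then
close \cite{GM}:
\begin{equation}
\dot Q=-w\calR,\qquad \dot\calR=k^2vQ,\qquad v\equiv\frac{c_s^2}{a^3\epsilon}. \label{pair}
\end{equation}
In this case we can close the gap between parts (a) and (b) of Theorem~\ref{th1}.

Given non-negative functions $\xi,\mu,g$ on $I$, define
\begin{gather}
A(t_*)=\int_{t_i}^{t_*}\!dt\,\xi(t)\int_t^{t_*}\!\mu\,dt',\qquad
B(t_*)=\int_{t_*}^{t_f}\!dt\,\xi(t)\int_{t_*}^{t}\!\mu\,dt',\nonumber\\
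E(t_*)=\max_{t\in I}\,g(t)\left|\int_{t_*}^t\mu\,dt'\right|,\qquad
\Lambda[\xi,\mu,g]=\min_{t_*\in I}\max\{A,B,E\}. \label{Lambda}
\end{gather}

\begin{lemma}
For a solution of $\dot U=-\xi W$, $\dot W=\mu U$, let
$d=\max\{\osc U,\|gW\|\}/\|U\|$. Let $D$ be the infimum of $d$ over all solutions, replaced
by $1$ if it exceeds $1$. Then $\Lambda/(1+\Lambda)\le D\le\Lambda$. If $g=0$, then also
$D\ge1-e^{-\Lambda}$.
\end{lemma}

\begin{proof}
For the upper bound assume $\Lambda<1$. At the minimizing $t_*$ impose $U=1$ and $W=0$. As
long as $U$ is positive it does not increase away from $t_*$, so
$|W(t)|\le|\int_{t_*}^t\mu\,dt'|$. A second integration gives
$1-U\le\max(A,B)\le\Lambda<1$. Hence $U$ never reaches zero, both estimates hold on all of
$I$, and $d\le\Lambda$.

For the lower bound take a real solution with $\max U=\|U\|=1$ and $d<1$. Then $U\ge1-d>0$,
so $W$ is non-decreasing. Let $t_*$ be a zero of $W$. If there is none, let $t_*=t_i$ when
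$W>0$ and $t_*=t_f$ when $W<0$. In each case $U(t_*)=1$ and $U$ does not increase away from
$t_*$. Therefore
\[
|W(t)|\ge\left|\int_{t_*}^t\mu U\,dt'\right|\ge U(t)\left|\int_{t_*}^t\mu\,dt'\right| .
\]
Multiplying by $g$ gives $d\ge(1-d)E$. Multiplying instead by $\xi/U$ and integrating gives
$U(t_i)\le e^{-A}$ and $U(t_f)\le e^{-B}$, so $d\ge1-e^{-\max(A,B)}$. Both lower bounds
follow, since $1-e^{-y}\ge y/(1+y)$ for $y\geq0$ and $\max\{A,B,E\}\ge\Lambda$.
\end{proof}

The case $g=0$ is a one-dimensional relative of Khas'minskii's classical estimate for
positive solutions \cite{Khas}. We apply the lemma with the lengths
\begin{equation}
L_0^2=\Lambda[v,w,0],\qquad L_1^2=\Lambda[v,w,1/h],\qquad
L_2^2=\max\big\{\ell_2^2,\ \Lambda[w,v,a/|H|]\big\}.
\end{equation}

\begin{theorem}\label{th2}
For a single source and every $k>0$,
\begin{equation}
\frac{k^2L_n^2}{1+k^2L_n^2}\le\delta_n(k)\le k^2L_n^2\quad(n=1,2),\qquad
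1-e^{-k^2L_0^2}\le\delta_0(k)\le k^2L_0^2 .
\end{equation}
Thus the $n$th Weinberg mode exists on $I$ if and only if $kL_n\ll1$, and some solution
conserves $\calR$ if and only if $kL_0\ll1$.
\end{theorem}

\begin{proof}
For $\delta_0$ and $\delta_1$ use the lemma with $(U,W,\xi,\mu)=(\calR,-k^2Q,v,k^2w)$, taking
$g=0$ and $g=1/h$ respectively. For $\delta_2$ use $(U,W,\xi,\mu)=(Q,\calR,w,k^2v)$ and
$g=a/|H|$. This controls the first two entries of $\delta_2$. The third contributes at most
$k^2\ell_2^2$ by Eq.~(\ref{third}), and Theorem~\ref{th1}(a) supplies the matching lower
bound. Finally, multiplying $\mu$ by $k^2$ multiplies $\Lambda$ by $k^2$.
\end{proof}

The upper and lower bounds agree at order $k^2$, so no other lengths have this property. For
$c_s=1$, the quantity $k^2A(t_f)$ entering $L_0$ is, up to sign, the integral $F_k$ of
\cite{LSWL}, and varying $t_*$ corresponds to the redefinition of the growing mode made
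there. Theorem~\ref{th2} determines how much any such redefinition can achieve.

Clearly $L_n\ge\ell_n$. For the second mode there is a simple converse when $c_s\le1$. In that
case $v\le3\ell_2^2H^2/a$, while $d(H/a)/dt=-(1+\epsilon)H^2/a$. Taking $t_*$ at the end of
$I$ where $a$ is largest gives $|\int_{t_*}^tv\,dt'|\le3\ell_2^2|H|/a$. Inserting this in
Eq.~(\ref{Lambda}), we find
\begin{equation}
\ell_2^2\le L_2^2\le3\ell_2^2\,\max\{1,|\ln(H_i/H_f)|\}. \label{L2}
\end{equation}
The diagnosis of \cite{AFJ} is therefore both necessary and, up to this logarithm, sufficient
for the second mode. We now turn to the first mode, whose behavior is quite different.

\section{Non-attractor inflation}

In this section we study expanding backgrounds in which $\epsilon$ varies rapidly. We write
\[
N=\ln\frac{a}{a_i}\in[0,\calN],\qquad \eta=\frac{d\ln\epsilon}{dN},\qquad
r=\frac{1}{a_iH_i},\qquad \Gamma=\frac{H_i^2}{H_f^2}.
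\]
During inflation $r$ is the largest comoving Hubble radius on $I$, so a mode with $kr\ll1$ is
outside the horizon throughout. The factor $\Gamma=\exp(2\int\epsilon\,dN)$ tends to $1$ in
the de Sitter limit. We first bound $L_1$ for all histories with $\eta$ in a given range. We
then examine the entry into a non-attractor phase, and finally construct a background with
no adiabatic mode.

\subsection{The worst expansion history}

\begin{theorem}\label{th3}
Let $\eta_-\le\eta\le\eta_+$ and $c_s\le1$ on $I$, and set $\alpha=1+\eta_+$ and
$\beta=-3-\eta_-$.

(a) If $\eta_+<-1$, then $L_1^2\le\Gamma r^2/(2|\alpha|)$. If $\eta_->-3$, then
$L_1^2\le\Gamma r^2/(2|\beta|)$.

(b) If $\eta_+>-1$ and $\eta_-<-3$, then
\begin{equation}
\ell_1^2\le L_1^2\le\frac{\Gamma r^2e^{\gamma\calN}}{2\min(\alpha,\beta)},\qquad
\gamma=\frac{(1+\eta_+)(-3-\eta_-)}{\eta_+-\eta_-}. \label{worst}
\end{equation}
The exponent is sharp. The history with $\eta=\eta_+$ up to $N=\gamma\calN/\alpha$ and
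$\eta=\eta_-$ afterwards has $\ell_1^2\ge r^2(e^{\gamma\calN}-1)/(6\alpha)$.
\end{theorem}

\begin{proof}
Let $N_*=N(t_*)$. Since $H\ge H_f$,
\[
\frac1h\left|\int_{t_*}^tw\,dt'\right|\le\frac{\Gamma r^2}{3}F(N),\qquad
F(N)=\left|\int_{N_*}^Ne^{N'-3N}\frac{\epsilon(N')}{\epsilon(N)}\,dN'\right| .
\]
Also $v\,dt=3c_s^2\,dN/h$. Hence $E\le\frac13\Gamma r^2\max F$, while $A$ and $B$ are at most
$\Gamma r^2\int F\,dN$ over $[0,N_*]$ and $[N_*,\calN]$ respectively. The bounds on $\eta$
give
\[
F\le e^{-2N}\!\int_0^{N_*-N}\!e^{\alpha u}du\quad(N\le N_*),\qquad
F\le e^{-2N}\!\int_0^{N-N_*}\!e^{(\beta+2)u}du\quad(N\ge N_*).
\]

If $\alpha<0$, take $N_*=\calN$, so that $F\le e^{-2N}/|\alpha|$. If $\beta<0$, take $N_*=0$.
Then $F\le\int_0^Ne^{\beta u}e^{-2(N-u)}du$, which gives $F\le1/|\beta|$ and
$\int F\,dN\le1/(2|\beta|)$. This proves (a).

For (b) note that $\gamma=\alpha\beta/(\alpha+\beta+2)$, and take $N_*=\gamma\calN/\alpha$.
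Then $\alpha N_*=\beta\calN-(\beta+2)N_*=\gamma\calN$, and
\[
F\le\frac{e^{\gamma\calN}}{\alpha}\,e^{-(\alpha+2)N}\quad(N\le N_*),\qquad
F\le\frac{e^{\gamma\calN}}{\beta+2}\,e^{-\beta(\calN-N)}\quad(N\ge N_*).
\]
Taking maxima and integrals yields Eq.~(\ref{worst}). For the history in the last statement,
$\ln(a^3\epsilon)$ changes over $I$ by $(\alpha+2)N_*-\beta(\calN-N_*)=0$, so
$h(t_f)\le h(t_i)$. Moreover
$\int_Iw\,dt\ge a_i\epsilon_i(e^{\alpha N_*}-1)/(\alpha H_i)$. Equation~(\ref{two}) then gives
the lower bound.
\end{proof}

As a first application, consider a canonical field on a constant potential
\cite{Kinney,NFS}, with $\epsilon_i\le1$. Here $\dot H\propto a^{-6}$,
$\eta=2\epsilon-6\le-4$ and $H_f^2\ge H_i^2(1-\epsilon_i/3)$, so $\Gamma\le3/2$. We obtain
\begin{equation}
L_1^2\le\frac{r^2}{4},\qquad \ell_2^2=\frac{r^2e^{4\calN}}{3\epsilon_i}.
\end{equation}
For $kr\ll1$ the first mode persists for all time, while the second is eventually lost at
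every $k>0$. This is the conclusion of \cite{AFJ}, now with error bounds and without an
expansion in $\epsilon$.

\subsection{From slow roll to the non-attractor phase}

The first mode can be lost once the preceding slow-roll phase is included in $I$. Suppose
that $\epsilon$ does not decrease during the first $n$ e-folds, and that $a^3\epsilon$ later
returns to its initial value at some time $t_2\in I$. Then
$\int_{t_i}^{t_2}w\,dt\ge a_i\epsilon_i(e^n-1)/H_i$ and $h(t_2)\le h(t_i)$, so
Eq.~(\ref{two}) gives
\begin{equation}
\ell_1^2\ge\frac{e^n-1}{6}\,r^2 . \label{hump}
\end{equation}
By Theorem~\ref{th1}, $\delta_1(k)$ is close to $1$ throughout the super-horizon band
\begin{equation}
e^{-n/2}\ll kr\ll1 .
\end{equation}
This holds for all matter without anisotropic stress, so adding fields or tuning entropy
perturbations cannot restore the mode. The breakdown of the separate universe approach is
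usually discussed for sudden transitions \cite{Jackson,IMS}. Equation~(\ref{hump}) makes no
reference to the sharpness of the transition.

For a canonical field we can say more. Consider the cycle
\begin{equation}
\eta=0\quad(0<N<n),\qquad \eta=-6\quad(n<N<2n), \label{cycle}
\end{equation}
with $\epsilon_i<1$. This is the history of Theorem~\ref{th3}(b) for $-6\le\eta\le0$, with
$\gamma=1/2$, so $\ell_1$ and $L_1$ are of order $re^{\calN/4}$ when $\Gamma\simeq1$. Like any
history with $0<\epsilon<3$, it is realized by the potential defined parametrically by
$\phi=M_P\int\sqrt{2\epsilon}\,dN$ and $V=M_P^2H^2(3-\epsilon)$. We claim that \emph{every
real solution for $\calR$ vanishes somewhere in the cycle if}
\begin{equation}
k^2r^2(e^n-2)\ge7 . \label{zero}
\end{equation}

To see this, suppose that $\calR>0$ on $I$. By Eq.~(\ref{pair}), $\calR$ is a concave function
of $x=\int v\,dt$, and $u=-\calR^{-1}d\calR/dx$ obeys $\dot u=k^2w+vu^2\ge k^2w$. Let $t_1$ and
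$t_2$ correspond to $N=\ln2$ and $N=n$, and put $x_1=\int_{t_i}^{t_1}v\,dt$ and
$x_2=\int_{t_2}^{t_f}v\,dt$. A concave function lies below its tangents, so $\calR(t_i)>0$
requires $u(t_1)>-1/x_1$, and $\calR(t_f)>0$ requires $u(t_2)<1/x_2$. Hence
\[
k^2\int_{t_1}^{t_2}w\,dt<\frac1{x_1}+\frac1{x_2}.
\]
Using $H\le H_i$, the integral on the left is at least $a_i\epsilon_i(e^n-2)/H_i$, and both
$x_1$ and $x_2$ are at least $7/(24a_i^3\epsilon_iH_i)$. Thus $k^2r^2(e^n-2)<48/7$, which
contradicts Eq.~(\ref{zero}).

\subsection{A background with no adiabatic mode}

On a finite interval the theorem is restored at small enough $k$. This need not happen when
inflation continues indefinitely. After one e-fold with constant $\epsilon<1$, join cycles of
the form (\ref{cycle}), with the $j$th cycle starting at $N_j=7^j$ and having $n_j=3N_j$, for
$j=0,1,\dots$ Then $\epsilon$ is non-increasing, $-6\le\eta\le0$, and $k/aH\to0$ for every
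$k$. The Hubble radius at the start of the $j$th cycle satisfies $r_j\ge re^{-N_j}$, so
\[
r_j^2\,(e^{n_j}-2)\ge r^2\,(e^{N_j}-2e^{-2N_j})\longrightarrow\infty .
\]
By Eqs.~(\ref{hump}) and (\ref{order}), both $\ell_1$ and $\ell_2$, evaluated on the $j$th
cycle, diverge as $j\to\infty$. For every fixed $k>0$, Theorem~\ref{th1} then gives
$\delta_1(k)\to1$ and $\delta_2(k)\to1$ on these cycles.

A solution which approached either Weinberg mode at late times would have the corresponding
error tending to zero. Hence \emph{on this background no solution with $k>0$ approaches either
adiabatic mode, for any matter without anisotropic stress.} For the canonical field,
Eq.~(\ref{zero}) shows further that every real solution has a zero in each sufficiently late
cycle, so $\calR$ cannot tend to any non-zero constant. The equations are analytic in $k^2$,
and the existence results of \cite{W03,TU21} hold on every finite interval. What fails is the
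exchange of the limits $k\to0$ and $t\to\infty$. As with an unending phase on a constant
potential, this is a statement about the classical linear equations.

\section{Fluid inflation}

Fluid inflation \cite{Fluid} is driven by a barotropic fluid, with $\delta p=c_s^2\delta\rho$
and $c_s^2=\dot p/\dot\rho$. The case $c_s=1$ was reduced in \cite{AFJ} to the non-attractor
model. Theorem~\ref{th2} lets us treat any equation of state with $0<c_s^2(t)\le1$. We assume
$\epsilon\le\epsilon_0<2/3$ on $I$.

Energy conservation gives $d\ln(\rho+p)/dN=-3(1+c_s^2)$. Since
$w/H\propto a(\rho+p)/H^3$, we have
\[
\frac{d\ln(w/H)}{dN}=3\epsilon-2-3c_s^2\le-(2-3\epsilon_0).
\]
Choosing $t_*=t_f$, it follows that
\[
\frac1h\int_t^{t_f}w\,dt'\le\frac{1}{3(2-3\epsilon_0)a^2H^2}
\le\frac{r^2e^{-2(1-\epsilon_0)N}}{3(2-3\epsilon_0)} .
\]
This bounds $E$, and integrating it against $3c_s^2\,dN$ bounds $A$. Using also
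$\dot H\propto\rho+p$, we find
\begin{equation}
L_1^2\le\frac{r^2}{2(1-\epsilon_0)(2-3\epsilon_0)},\qquad
\ell_2^2=\frac{r^2}{3\epsilon_i}\exp\int_0^{\calN}(1+3c_s^2)\,dN .
\end{equation}
Every such fluid therefore keeps the first mode for $kr\ll1$, however long inflation lasts.
It loses the second mode after at most about $\ln(3\epsilon_i/k^2r^2)$ e-folds, if that mode
is present initially.

\section{Solid inflation}

A solid \cite{Solid} has an anisotropic stress which is non-analytic in $k$. Its scalar
perturbations satisfy
\begin{equation}
k^2\pi^S=-6c_T^2(\rho+p)\zeta,\qquad
\delta p-\tfrac13k^2\pi^S=\frac{\dot p}{\dot\rho}\,\delta\rho,\qquad
\frac{\dot p}{\dot\rho}=c_L^2-\tfrac43c_T^2, \label{solid}
\end{equation}
where $c_L^2>0$ and $c_T^2>0$ are the squared speeds of the longitudinal and transverse
phonons. The resulting super-horizon evolution is well known \cite{Solid,AFJ,PJW,CCPR}. Here
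we bound it for all solutions at finite $k$.

Equation~(\ref{solid}) gives $P=3c_L^2\Delta+4c_T^2\calR$, that is,
\[
\frac{d\calR}{dN}=-3c_L^2\Delta-4c_T^2\calR .
\]
Take a real solution with $\max\calR=\|\calR\|=1$. Integrating over $I$, and using
$\calR\ge1-\delta_1$, $|\Delta|\le\delta_1$ and $\osc\calR\le\delta_1$, we obtain for every $k$
\begin{equation}
\delta_1(k)\ge\frac{4\int c_T^2\,dN}{1+\int(4c_T^2+3c_L^2)\,dN}. \label{solidbound}
\end{equation}
Unlike Eq.~(\ref{lower}), this bound does not vanish as $k\to0$.

The drift of $\calR$ alone can be much smaller, and it is governed by the lemma. Set
$v=c_L^2/(a^3\epsilon)$ and $b=4Hc_T^2$. Equations~(\ref{sys}) become
\[
\dot\calR=k^2vQ-b\calR,\qquad k^2\dot Q=-(k^2w+3a^3\epsilon Hb)\calR+bk^2Q .
\]
We eliminate $Q$ and use $d\ln(a^3\epsilon H)/dN=\epsilon-3\dot p/\dot\rho$. The result, in
agreement with \cite{CCPR}, is
\begin{equation}
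\frac{d}{dt}\Big(\frac{\dot\calR}{v}\Big)+(k^2w+q)\calR=0,\qquad
q=4a^3\epsilon H^2\frac{d}{dt}\Big(\frac{c_T^2}{c_L^2H}\Big).
\end{equation}
Suppose that $c_T^2/(c_L^2H)$ is non-decreasing, as it is for constant sound speeds. Then
$q\ge0$, and the lemma with $U=\calR$ and $W=-\dot\calR/v$ gives
\begin{equation}
1-e^{-\Lambda_k}\le\delta_0(k)\le\Lambda_k,\qquad
\Lambda_k=\Lambda[v,\,k^2w+q,\,0]\ge\Lambda_0 .
\end{equation}
The gradient and the shear rigidity thus enter a single criterion, through the terms $k^2w$
and $q$.

For constant $\epsilon<1$, $c_L$ and $c_T$, put $\nu=3-\epsilon$. At $k=0$ we have
\[
A=\frac{4\epsilon c_T^2}{\nu}\int_0^{N_*}(e^{\nu u}-1)\,du,\qquad
B=\frac{4\epsilon c_T^2}{\nu}\int_0^{\calN-N_*}(1-e^{-\nu u})\,du .
\]
For large $\calN$ these are equal at $N_*=O(\ln\calN)$, so
$\Lambda_0=4\epsilon c_T^2\,[\calN-O(\ln\calN)]/(3-\epsilon)$. The familiar running of
$\frac43\epsilon c_T^2$ per e-fold \cite{Solid} therefore sets a lower limit on the drift,
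which no choice of wavenumber or initial condition avoids.

\section{Pseudo-conformal universe}

The pseudo-conformal universe \cite{HK} contains a canonical field with potential
$V=-\lambda\phi^4/4$, which drives a slow contraction at $t<0$. We work to leading order in
$1/(\lambda M_P^2t^2)$, assumed small on $I$. Then $a=1$, $H=1/(3\lambda M_P^2t^3)$ and
\[
w=\frac1v=9\lambda M_P^2t^2,\qquad \ell_2^2=\frac{\lambda M_P^2t_i^4}{3}\gg t_i^2 .
\]
For the first mode choose $t_*=t_f$. Equation~(\ref{order}) gives $E\le\ell_2^2$, while $B=0$
and $A\le\int|t|\,dt/3\le t_i^2/6$. For the second mode choose $t_*=t_i$. Then
$\int_{t_i}^tv\,dt'\le1/(9\lambda M_P^2|t|)$, so $A=0$, $B\le t_i^2/2$ and $E\le t_i^2/3$. We
conclude that
\begin{equation}
L_1^2\le L_2^2=\frac{\lambda M_P^2t_i^4}{3},
\end{equation}
independently of $t_f$.

The two modes therefore exist together if and only if $\sqrt\lambda\,kM_Pt_i^2\ll1$. This is
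the super-horizon condition adopted in \cite{HK,AFJ}, which is here derived as the exact range
of the theorem. The growth $\calR\propto1/t$ found in \cite{AFJ} is accompanied by
$\Psi\propto1/t^3$, so $\calR/\Psi$ decreases and the solution stays close to the second
Weinberg mode. In the sense of Eq.~(\ref{defects}), this model obeys the theorem throughout
the weak gravity regime, even though $\calR$ grows.

\bigskip

In summary, the range of validity of Weinberg's theorem is set by the lengths $\ell_1$ and
$\ell_2$ of Eq.~(\ref{ell}), which can differ greatly from the Hubble radius. For any matter
without anisotropic stress, the $n$th mode requires $k\ell_n\ll1$. For the conserved mode this
condition is optimal, and it is sufficient up to the response constant. For a single source,
$kL_n\ll1$ is necessary and sufficient for each mode. In quasi-de Sitter expansion, $L_1$ can
be exponentially larger than the Hubble radius only if $\eta$ takes values both above $-1$
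and below $-3$, and the largest possible rate is given by Eq.~(\ref{worst}). We have not proved
a converse for matter with free-streaming particles, or for the second mode with several
sources, and we have not considered non-linear or loop corrections.

\end{document}
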